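\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\Ascr{\mathscr{A}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Dscr{\mathscr{D}}
\newcommand\Escr{\mathscr{E}}
\newcommand\Hscr{\mathscr{H}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Pscr{\mathscr{P}}
\newcommand\Uscr{\mathscr{U}}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\N{\mathbb{N}}
\renewcommand\S{\mathbb{S}}
\newcommand\ggot{\mathfrak{g}}
\newcommand\di{\partial}

\begin{document}

\title{Runge approximation for holomorphic curves\\ tangent to a distribution}
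\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Runge approximation theorem with jet interpolation for holomorphic curves tangent to a bracket generating algebraic distribution on a projective manifold. The curves are parameterised by any given compact or open Riemann surface. The only hypothesis is the existence of one rational integral curve which is very free, a rank condition on a finite dimensional linear map. No representation formula, normal form or symmetry is needed. We also prove the corresponding existence and approximation theorem for meromorphic solutions of underdetermined systems of algebraic differential equations on a compact Riemann surface. The hypothesis is verified for the general Pfaffian equation on $\CP^n$, $n\ge3$, with values in $\Oscr(d)$ throughout the Fano range $2\le d\le n$, and for all invariant bracket generating distributions on flag manifolds. The latter case applies to superminimal surfaces in inner symmetric spaces of compact type.
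\end{abstract}

\maketitle

\section{Introduction}

A holomorphic distribution on a complex manifold $X$ is a holomorphic subbundle $D\subset TX$. It is \emph{bracket generating} if its local sections and their iterated Lie brackets span $TX$ at every point. Curves tangent to $D$ are called \emph{horizontal}. Small horizontal discs are abundant, but compact horizontal curves are hard to find, since they are algebraic solutions of a nonlinear differential equation. The classical example is the contact structure of $\CP^3$. R.\ Bryant \cite{Bryant1982} expressed its horizontal (Legendrian) curves by a formula in two meromorphic functions and their derivatives, and deduced that every compact Riemann surface is a conformal minimal surface in $\S^4$. From the same formula, A.\ Alarc\'on, F.\ Forstneri\v c and F.\ L\'arusson \cite[Theorem 3.2]{AFLar} obtained a Runge theorem: a Legendrian curve defined near a compact subset of a Riemann surface $M$ is a limit of Legendrian curves defined on all of $M$, even if $M$ is compact. The Runge theorem for Legendrian curves in $\C^{2n+1}$ \cite{AFLop} also rests on a formula. Some global hypothesis is needed for such results, as there are hyperbolic contact structures on $\C^3$ \cite{Fhyp}.

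When $D=TX$ and $X$ is projective, the right hypothesis is now known to be rational connectedness, that is, the existence of one rational curve along which $TX$ is ample. A Runge theorem in this setting was stated by A.\ Gournay \cite{Gournay}, following an idea of S.\ Donaldson \cite{Donaldson}. The question was taken up by Alarc\'on and Forstneri\v c \cite[Conjecture 9.1]{AFOka1} and by O.\ Benoist and O.\ Wittenberg \cite{BW1,BW2}, and was recently settled by Y.-H.\ Du, B.\ Guo and S.-Y.\ Xie \cite{DGX}; see also \cite{ADGWX,Wu}.

The purpose of this paper is to show that one rational curve also suffices for an arbitrary bracket generating distribution, of any rank and any step. Call a horizontal rational curve \emph{very free} if $TX$ is ample along it and the horizontality equation is cut out transversely among rational curves with the same values at two marked points (Definition \ref{def:free}). Our main result, Theorem \ref{th:Runge}, says the following.

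\smallskip
\emph{Let $D$ be a bracket generating algebraic distribution on a projective manifold, from which a subvariety of codimension at least two may have been removed. If there is a very free horizontal rational curve, then horizontal curves from every compact or open Riemann surface satisfy Runge approximation with jet interpolation.}
\smallskip

This contains both \cite[Theorem 3.2]{AFLar} and the Runge theorem for rationally connected manifolds. We prove it for equations whose coefficients may depend on the point of the Riemann surface (Theorem \ref{th:sections}). In that form it says that local solutions at all points give rise to global algebraic solutions, with prescribed jets at finitely many points. Without a differential constraint this is the tight approximation property of \cite{BW1}, for which we refer to \cite{DGX,Wu} and claim no novelty.

The paper is organised as follows.

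Sect.\ \ref{sec:bordered} contains the deformation theory and a Mergelyan theorem for horizontal curves on bordered surfaces. The method is the variation of periods, as in \cite{AFLop,FMerg}. An argument going back to J.-C.\ Tougeron \cite{Tougeron} allows us to include constant and abnormal curves.

In Sect.\ \ref{sec:free} we show that a very free curve can be improved to one whose linearised equation remains surjective after twisting by every power $w^s$, $0<s<1$, of a coordinate on $\CP^1$. This removes the resonances which could otherwise obstruct the deformation of its multiple covers.

The main step is made in Sect.\ \ref{sec:filling}. We show that every small regular horizontal loop is a limit of boundaries of horizontal discs. The discs are perturbations of $z\mapsto R(z^N)$, where $R$ is the rational curve and $N$ is large. The substitution $w=z^N$ is familiar from the Riemann--Hilbert method (see \cite{AFLbook}), and the insertion of many small rational curves is the idea of \cite{Donaldson,Gournay}. The new difficulty is that letting $R$ vary with $z$ destroys horizontality. We solve the resulting singular perturbation problem in Wiener algebras, in which all estimates are independent of $N$.

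The approximation theorems are proved in Sect.\ \ref{sec:Runge} by filling the cells of a fine grid. We also obtain complete, dense, injective horizontal immersions of all open Riemann surfaces. For compact surfaces we do not prove that the approximants are immersions; see Problem \ref{prob}.

In Sect.\ \ref{sec:Pfaff} we verify the hypothesis for a general $1$-form on $\CP^n$, $n\ge3$, with values in $\Oscr(d)$, $2\le d\le n$. The case $(n,d)=(3,2)$ is the contact structure considered above, and for $d>n$ there are no very free curves. This gives an analogue of Tsen's theorem for Pfaffian equations. In Sect.\ \ref{sec:flag} we treat flag manifolds and return to minimal surfaces.

\section{Horizontal sections over bordered Riemann surfaces}\label{sec:bordered}

A \emph{system} over a connected Riemann surface $M$ is a holomorphic submersion $\pi:Y\to M$ with a holomorphic subbundle $\Dscr\subset TY$ that $d\pi$ maps onto $TM$. Then $D=\Dscr\cap\ker d\pi$ is a distribution on each fibre, of rank $k$ and corank $l$; put $n=k+l$. We always assume that $D$ is bracket generating on all but finitely many fibres. A section of $\pi$ is \emph{horizontal} if it is tangent to $\Dscr$. Horizontal curves in $(X,D)$ correspond to the system $Y=M\times X$, $\Dscr=TM\oplus D$.

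A compact set $S\subsetneq M$ is \emph{admissible} if it is the union of finitely many disjoint compact domains with piecewise smooth boundaries and finitely many disjoint smooth arcs, attached transversely to the domains at their endpoints. A horizontal section over $S$ is understood to be holomorphic and horizontal near the domains, and smooth and horizontal along the arcs. Mergelyan's theorem says that a function holomorphic near the domains and smooth on the arcs is a $\Cscr^r(S)$-limit of functions holomorphic near $S$, with jet interpolation at finitely many interior points (see \cite{FFW,AFLbook}). Fix a nowhere vanishing holomorphic $1$-form $\theta$ near $S$ and write $g'=dg/\theta$.

\begin{lemma}\label{lem:chart}
Let $f$ be a horizontal section over an admissible set $S$. Near $f(S)$ there is a holomorphic map $(x,y)$ to $\C^k\times\C^l$ such that $(\pi,x,y)$ is biholomorphic onto its image and $\Dscr$ is given by
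\begin{equation}\label{eq:ode}
	dy=a(z,x,y)\,dx+b(z,x,y)\,\theta,\qquad z\in M.
\end{equation}
\end{lemma}

\begin{proof}
By Poletsky's theorem \cite{Poletsky} (see also \cite{FFW}), the graph of a map on a Stein compact which is locally a uniform limit of holomorphic maps has a basis of Stein neighbourhoods. This applies to $f(S)$. Since $S$ has the homotopy type of a graph, on a small Stein neighbourhood $U$ the bundle $\ker d\pi$ has a holomorphic frame whose first $k$ members span $D$. Take an embedding $e:U\to\C^m$ and a holomorphic matrix $\Lambda$ on $U$ such that $\Lambda\,de$ maps this frame to the standard basis of $\C^n$. Approximate $\Lambda\circ f$ on $S$ by a matrix $\Lambda_1$ holomorphic near $S$, and put $(x,y)=(\Lambda_1\circ\pi)e$.
\end{proof}

We call $x$ the \emph{control}. Write a variation of $f=(x,y)$ as $(\xi,\eta+a\xi)$. The linearisation of $y'-ax'-b$ then takes the form
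\begin{equation}\label{eq:Lf}
	L_f(\xi,\eta)=\eta'-A\eta-B\xi,
\end{equation}
where the matrices $A,B$ depend on the $1$-jet of $f$. We say that $f$ is \emph{regular} on an arc if no nonzero solution of $\lambda'=-\lambda A$ satisfies $\lambda B\equiv0$ on it. By variation of constants, this means that any initial value of $\eta$ can be steered to any terminal value by some $\xi$ supported in the interior of the arc. The condition is independent of the chart and open in the $\Cscr^1$ topology. By analytic continuation, a holomorphic horizontal section on a connected domain is regular on all arcs or on none. A section is \emph{regular} if it is regular on each of its domains and arcs.

\begin{lemma}\label{lem:loop}
If $D$ is bracket generating at a point, then there are regular horizontal loops $\gamma$ in the fibre, based at this point, parameterised by $[0,1]$, constant outside a compact subset of $(1/3,2/3)$, and arbitrarily $\Cscr^3$-close to the constant loop.
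\end{lemma}

Here regularity refers to the equation $dy=a\,dx$ in the fibre.

\begin{proof}
Consider the vector fields $\di_{x_i}+a_i\di_y$ spanning $D$. By the standard proof of Chow's theorem (see \cite{Montgomery}), some composition of $n$ of their flows, applied to the base point, has rank $n$ as a function of the times at some arbitrarily small $t\in\C^n$. Follow these flows and then return along the same path, parameterising each piece by a fixed smooth function which is constant near the ends. The loop is $O(|t|)$-close to a constant in $\Cscr^3$. Varying the times on the outward half moves the endpoint in all directions, so the loop is regular.
\end{proof}

For a smoothly bounded $S$, let $\Ascr^r(S)$ denote the space of $\Cscr^r$ maps which are holomorphic in the interior.

\begin{proposition}\label{prop:bordered}
Let $f$ be a horizontal section over an admissible set $S$, let $P\subset S^\circ$ be finite, and let $m\in\N$.
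\begin{enumerate}[\rm (a)]
\item If $f$ is regular, it is a $\Cscr^3(S)$-limit of regular holomorphic horizontal sections on neighbourhoods of $S$ which agree with $f$ to order $m$ on $P$.
\item If $S$ has no arcs, the same holds without assuming regularity, with convergence on a fixed neighbourhood of $S$.
\item Let $S$ be smoothly bounded and $f$ regular. Then $L_f:\Ascr^1(S)^n\to\Ascr^0(S)^l$ has a bounded right inverse, and so does its restriction to the subspaces of functions vanishing on $P$ to order $m$ and $m-1$, respectively.
\end{enumerate}
\end{proposition}

By (c), the horizontal sections of class $\Ascr^1(S)$ near $f$ form a complex Banach manifold $\Hscr(S)$, and those agreeing with $f$ to order $m$ on $P$ form a submanifold $\Hscr_P(S)$. Applying (c) with a larger set $P$, we see that a tangent vector to $\Hscr_P(S)$ can have the jets of arbitrary local solutions of $L_fv=0$ at finitely many further interior points.

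\begin{proof}
We may assume that $S$ is connected and that $P$ contains a point $p_0$. Choose a finite graph $\Gamma\subset S$ which is a deformation retract of $S$ and has the points of $P$ among its vertices, with no vertices inside the arcs. Fix a maximal tree. Consider the paths in the tree from $p_0$ to the other points of $P$, and the loops at $p_0$ determined by the remaining edges. For a control $\tilde x$ that is $\Cscr^1$-close to $x$, solve \eqref{eq:ode} along these paths with initial value $y(p_0)$. Let $\Pscr(\tilde x)\in\C^\nu$ list the differences between the terminal values and those of $y$. The map $\Pscr$ is holomorphic. If $\tilde x$ is holomorphic near $S$, agrees with $x$ to order $m$ on $P$, and $\Pscr(\tilde x)=0$, then the solution is single-valued and holomorphic near $S$ and agrees with $y$ to order $m$ on $P$.

Suppose that $f$ is regular. Steering $\eta$ along one edge after another, we see that $d\Pscr$ is surjective on smooth variations supported in the interiors of the edges. By Mergelyan's theorem on $\Gamma$, it is surjective on a finite dimensional space $W$ of variations holomorphic near $S$ and vanishing to order $m$ on $P$. For (a), approximate $x$ in $\Cscr^3(S)$ with interpolation and restore $\Pscr=0$ by adding a small element of $W$. For (c), solve $\eta'=A\eta+B\xi+g$ with $\eta(p_0)=0$, choosing $\xi\in W$ linearly in $g$ so that $\eta$ is single-valued and vanishes on $P$.

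For (b), enlarge $S$ slightly and add to $P$ a point $z_0$ such that $D$ is bracket generating at $f(z_0)$. At $z_0$ we only prescribe the value. Let $J_j$ be the affine space of $j$-jets at $z_0$ of controls with this value. A control determines a horizontal germ through $f(z_0)$. If $\Phi$ is the fundamental matrix of $\eta'=A\eta$, the germ is regular exactly when the Taylor coefficients of $\Phi^{-1}B$ span $\C^l$. Those of order less than $j$ are polynomials on $J_j$. Let $\Sigma_j\subset J_j$ be the algebraic set where they do not span.

Every jet has a regular extension. Indeed, let $x_0$ represent it in a local coordinate centred at $z_0$. Take $\gamma$ as in Lemma \ref{lem:loop} and a polynomial $q(t)=O(t^{j+1})$ which is $\Cscr^1$-close on $[0,1]$ to $x\circ\gamma-x(\gamma(0))$. For small $r>0$, the solution with control $x_0(z)+q(z/r)$, written in the variable $t=z/r$, is close to $\gamma$ and satisfies an equation close to that of $\gamma$. Hence it is regular.

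It follows that for large $j'$ the set $\Sigma_{j'}$, which lies in the preimage of $\Sigma_j$, contains the preimage of none of its irreducible components. Thus the codimension of $\Sigma_j$ tends to infinity. Fix $j$ for which it exceeds $\nu$. Choose an affine space of holomorphic controls containing $x$, satisfying the interpolation conditions, and mapping isomorphically onto $J_j$. In this space $\Pscr^{-1}(0)$ has codimension at most $\nu$ at $x$, so it contains points outside $\Sigma_j$ arbitrarily close to $x$.
\end{proof}

\section{Very free horizontal rational curves}\label{sec:free}

Let $X$ be a fibre of a system, $\alpha:TX\to TX/D$ the projection, and $R:\CP^1\to X$ a horizontal curve. Put
\[
	E=R^*TX,\qquad F=R^*(TX/D),\qquad \Omega=T^*\CP^1 .
\]
The linearisation of $g\mapsto\alpha(dg)$ at $R$ is a differential operator $L$ from $E$ to $F\otimes\Omega$ with $L(\chi v)=\chi Lv+\alpha(v)d\chi$. Given distinct points $p,q\in\CP^1$, let $w$ be a coordinate with $w(p)=0$ and $w(q)=\infty$, and set
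\[
	L_sv=w^{-s}L(w^sv)=Lv+s\,\alpha(v)\,dw/w .
\]

\begin{definition}\label{def:free}
The curve $R$ is \emph{very free} at $(p,q)$ if $E$ is ample and
\begin{equation}\label{eq:vf}
	L:H^0(E(-p-q))\to H^0(F\otimes\Omega)
\end{equation}
is surjective. We then call $R(p)$ and $R(q)$ its \emph{marked points}. It is \emph{totally free} at $(p,q)$ if, in addition,
\begin{equation}\label{eq:tf}
	L_s:H^0(E(-q))\to H^0(F\otimes\Omega(p))
\end{equation}
is surjective for every real $s\in(0,1)$.
\end{definition}

For $D=TX$, both notions reduce to the usual notion of a very free curve \cite{Kollar}.

\begin{lemma}\label{lem:open}
Let $Y\to T$ be a smooth morphism of smooth quasiprojective varieties and $D$ an algebraic subbundle of its vertical tangent bundle. The marked points of very free horizontal curves in the fibres form a Zariski open subset of $Y$.
\end{lemma}

\begin{proof}
The scheme of maps from $\CP^1$ to the fibres with ample $E$ is smooth over $Y\times_TY$ by evaluation at $0$ and $\infty$. Since $F$ is also ample, the spaces $H^0(F\otimes\Omega)$ form a vector bundle on it, with the section $R\mapsto\alpha(dR)$. Surjectivity of \eqref{eq:vf} is an open condition on the zero scheme of this section, and implies that the zero scheme is smooth over $Y\times_TY$ at $R$. Smooth morphisms are open.
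\end{proof}

We shall use coordinates along $R$. Let $\tau$ be a coordinate on $M$ centred at $\pi(X)$, and let $u$ be a coordinate near a closed disc in $\CP^1$. On a Stein neighbourhood in $\CP^1\times Y$ of the graph of $R$ over the disc, choose a frame of $TY$ consisting of a lift of $\di_\tau$ to $\Dscr$, a frame of $D$, and $l$ further vertical fields. Composing their flows, starting at $R(u)$, gives a family of charts $\phi(u,\tau,x,y)$ of $Y$ with $\phi(u,0)=R(u)$. The pullback of $\Dscr$ by $\phi$ is
\begin{equation}\label{eq:chartR}
	dy=a\,dx+b\,d\tau+c\,du,\qquad a(u,0)=0,\quad c(u,0)=0,\quad c_y(u,0)=0.
\end{equation}
The last condition is achieved by a linear change of $y$ depending on $u$. In these coordinates,
\begin{equation}\label{eq:LR}
	\alpha(\xi,\eta)=\eta,\qquad L(\xi,\eta)=d\eta-B\xi\,du,\qquad B=c_x(u,0).
\end{equation}
If $E$ is ample, then $R$ is regular, that is, $\lambda B\not\equiv0$ for every constant covector $\lambda\ne0$. Indeed, otherwise $\lambda$ is a local section of $F^*$ with $\lambda(Lv)=d(\lambda\alpha(v))$ for all $v$. Such a section is constant in every chart \eqref{eq:LR}, so it continues to a nonzero global section of $F^*$, contradicting the ampleness of $F$.

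\begin{proposition}\label{prop:total}
If $R$ is very free at $(p,q)$, then there is a horizontal rational curve $R_1$, totally free at a pair $(p_1,q_1)$, with $R_1(q_1)=R(p)$.
\end{proposition}

\begin{proof}
Let $u(p)=0$ and $u(q)=\infty$, and use \eqref{eq:LR} near $p$.

\smallskip\noindent{\em Step 1: A local right inverse.}
This is an instance of Gromov's algebraic solution of underdetermined equations \cite[2.3.8]{Gromov}. By regularity, there are $r$ and holomorphic matrices $C_j$ near $0$ with $\sum_{j\le r}B^{(j)}C_j=I$. Omitting $du$, we have
\[
	Bg=L(-g,0),\qquad B^{(j+1)}g=L(0,B^{(j)}g)-B^{(j)}g'.
\]
By induction on $j$, we get a holomorphic differential operator $G$ of order at most $r$ near $0$ with $LG=I$. Put $\mu=r+1$ and $m=2\mu+2$.

\smallskip\noindent{\em Step 2: Passing to a cover.}
We find a branched cover $R_1$ of $R$ and an unramified point $q_1$ over $p$ such that, for the bundles and the operator of $R_1$,
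\begin{enumerate}[\rm (i)]
\item all summands of $E$ and $F$ have degree at least $m$,
\item $L:H^0(E)\to H^0(F\otimes\Omega)$ is surjective, and
\item every germ at $q_1$ of a solution of $Lv=0$ agrees to order $m$ with a global solution.
\end{enumerate}

Let $p'$ be the point $u=-\epsilon$, and define $L_s$ using $w=u+\epsilon$. For small $\epsilon>0$ and $|s|$, the map $L_s:H^0(E(-p'-q))\to H^0(F\otimes\Omega)$ is surjective, with a right inverse that is continuous and bounded in $(\epsilon,s)$. Also, $E(-q)$ is globally generated. Hence for $e\in\C^k$ there is $v\in H^0(E(-q))$ with $v(p')=(e,0)$ and $L_sv=0$, continuous and bounded in $(\epsilon,s)$. For $s>0$, the solution $(\xi,\eta)=w^sv$ of $L(\xi,\eta)=0$ satisfies
\[
	\xi=(u+\epsilon)^s\bigl(e+O(u+\epsilon)\bigr),\qquad \eta(0)=\int_{-\epsilon}^0B\xi\,du .
\]
Choose a basis $\lambda_i$ of covectors adapted to the order of vanishing of $\lambda B$ at $0$. Thus $\lambda_iB=\beta_iu^{r_i}+\cdots$, and the $\beta_i$ with a given value of $r_i$ are linearly independent. As $\epsilon\to0$,
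\begin{align*}
	\epsilon^{j-s}\xi^{(j)}(0)&\longrightarrow s(s-1)\cdots(s-j+1)\,e,\qquad 0\le j\le m,\\
	\epsilon^{-s-r_i-1}\lambda_i\eta(0)&\longrightarrow\frac{(-1)^{r_i}r_i!\;\beta_ie}{(s+1)\cdots(s+r_i+1)} .
\end{align*}
Comparing degrees in $s$, we see that the components of these limits are linearly independent functions of $(s,e)$. So we can choose finitely many pairs $(s,e)$, with $s>0$ small, and then fix $\epsilon$, such that the vectors $(\eta,\xi,\dots,\xi^{(m)})(0)$ span the whole space. These data determine the $m$-jet of a solution. By continuity, for every large integer $d$ we may take all the numbers $s$ in $d^{-1}\N$.

The residue of $L_sv$ at $p'$ is $s\alpha(v(p'))$. Hence $L_s:H^0(E(-q))\to H^0(F\otimes\Omega(p'))$ is surjective for small $s\ne0$, and therefore for all but finitely many $s$. Choose a large prime $d\ge m$ such that no $j/d$ with $0<j<d$ is exceptional. Let $R_1$ be the cover $w=\zeta^d$, and let $q_1$ be the point $\zeta=\epsilon^{1/d}$. Then (i) holds. The solutions $w^sv$ become global, which gives (iii). Finally, the map in (ii) splits according to the characters of the deck group. The invariant part is surjective by \eqref{eq:vf}, and the other parts are the maps $L_{j/d}$.

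\smallskip\noindent{\em Step 3: Bringing the marked points together.}
From now on we work with $R_1$, and $u$ is an affine coordinate centred at $q_1$. Let $p_1$ be the point $u=\epsilon$, for a new small $\epsilon$. Put $w=(u-\epsilon)/u$, $Z_\epsilon=p_1+q_1$, and
\[
	V_\epsilon=H^0(F\otimes\Omega(-\mu Z_\epsilon)).
\]
By (i), these subspaces vary continuously up to $\epsilon=0$. We claim that for small $\epsilon$ and all $s\in[0,1]$, the image of $H^0(E(-Z_\epsilon))$ under $L_s$ contains $V_\epsilon$.

Take $g_\epsilon\in V_\epsilon$ converging to $g_0\in V_0$. The section $h=w^{-s}G(w^sg_\epsilon)$ is single-valued and holomorphic on a fixed disc about $0$. It vanishes on $Z_\epsilon$ because $\mu>r$, and $L_sh=g_\epsilon$. As $\epsilon\to0$, we have $w^s\to1$ near the boundary of the disc, so $h\to Gg_0$ on the disc, uniformly in $s$. By (ii) and (iii), there is $v_0\in H^0(E)$ with $Lv_0=g_0$ which agrees with $Gg_0$ to order $2\mu+2$ at $0$. By (i), restriction of $H^0(E)$ to the divisor $(\mu+1)Z_\epsilon$ is surjective, continuously up to $\epsilon=0$. So there are $v\in H^0(E)$ agreeing with $h$ on this divisor and converging to $v_0$. They vanish on $Z_\epsilon$, and $L_sv$ belongs to $V_\epsilon$ and converges to $g_0$, uniformly in $s$. Applying this to a basis of $V_0$ proves the claim.

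Let now $g$ lie in the target of \eqref{eq:tf} for the pair $(p_1,q_1)$, or in that of \eqref{eq:vf} if $s=0$. Near each of the two points, write $g=\sum g_jw^j\,dw/w$. Then $j+s\ne0$ in all terms, and $(0,\sum g_jw^j/(j+s))$ is a local solution of $L_sv=g$ with the required vanishing. If a global section $v$ agrees with these two solutions to order $\mu+1$, then $g-L_sv\in V_\epsilon$. The claim completes the proof.
\end{proof}

\section{Filling small loops by horizontal discs}\label{sec:filling}

In this section we prove the main analytic result of the paper. For $\kappa>0$, put
\begin{gather*}
	\Delta=\{|z|\le e^{2\kappa}\},\qquad A=\{e^{-2\kappa}\le|z|\le e^{2\kappa}\},\\
	C=\{e^{\kappa/2}\le|z|\le e^{2\kappa}\}.
\end{gather*}
For a Laurent series $g=\sum g_jz^j$ and $\kappa\ge0$, let $|g|_\kappa=\sum(1+|j|)^2e^{\kappa|j|}|g_j|$. Note that $|g|_0$ is bounded by a constant times the $\Cscr^3$ norm of $g$ on the unit circle.

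\begin{proposition}\label{prop:fill}
Let $R$ be a horizontal rational curve in a fibre of $Y$, totally free at $(0,\infty)$. There are coordinates $(\tau,x,y)$ centred at $R(\infty)$ and a number $\epsilon>0$ with the following property.

Let $z$ be a coordinate near a closed disc $\{|z|\le1\}\subset M$ lying in the domain of $\tau$. Let $f$ be a regular holomorphic horizontal section near $\{|z|=1\}$ whose coordinates satisfy $|f|_0<\epsilon$. Then for every small $\kappa>0$ there is a neighbourhood $\Uscr$ of $f$ in $\Hscr(A)$, and for $h\in\Uscr$ and all large $N$ there are horizontal sections $\Theta_N(h)$ of class $\Ascr^1(\Delta)$, such that the maps
\[
	\Uscr\to\Hscr(C),\qquad h\mapsto\Theta_N(h)|_C,
\]
are holomorphic and converge uniformly to $h\mapsto h|_C$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Let $\phi_-$ and $\phi_+$ be charts \eqref{eq:chartR} over $\{|w|\le1\}$ and $\{|w|\ge1\}$, with $u=w$ and $u=1/w$, respectively. The coordinates in the statement are those given by $\phi_+$ at $u=0$. We substitute $w=z^N$ and write $\di=w\di_w=N^{-1}z\di_z$. In Steps 1--3, \emph{all constants and all radii of balls are independent of $N$ and $\kappa$.}

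\smallskip\noindent{\em Step 1: The two sides of the circle.}
Let $W^0$, $W^1$ and $W_+$ be the spaces of Laurent series in $z$ with the norms
\[
	\sum|g_j|,\qquad\sum\Bigl(1+\frac{|j|}N\Bigr)|g_j|,\qquad
	\sum\Bigl(1+\frac{|j|}N\Bigr)(1+j^+)e^{\kappa j^+}|g_j|,
\]
where $j^+=\max(j,0)$. Let $W_-\subset W^1$ consist of the power series. These are Banach algebras, their norms are bounded by $|\cdot|_\kappa$, and $\di:W^1\to W^0$ has norm at most $1$. Elements of $W_+$ are holomorphic on $1<|z|<e^\kappa$ and are bounded there by their norms. The norm in $W_\pm$ of a function of $u=w^{\mp1}$ holomorphic near $|u|\le1$ is independent of $N$ and $\kappa$. Expanding in powers of $(\tau,x,y)$, we see that substitution into $a,b,c$ defines uniformly bounded holomorphic maps on a fixed ball in $W_\pm^{n+1}$. The same is true in $W^1$.

Consider the primitive of $g\,dh$ with the residue term omitted:
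\[
	I(g,h)=\sum_{i+j\ne0}\frac j{i+j}\,g_ih_jz^{i+j}.
\]
This bilinear map has norm at most $1$ on $W_-$. It has norm at most $2$ on $W_+$, since
\[
	\frac{|j|}{|i+j|}\bigl(1+(i+j)^+\bigr)\le2(1+i^+)(1+j^+).
\]
Indeed, if $j\ge0$ or $i+j>0$, then $|j|\le\max(i^+,j^+)$; otherwise $|j|\le|i+j|+i^+$. As $c_y(u,0)=0$, the contraction principle shows that
\begin{equation}\label{eq:integral}
	y=y_0+I(a,x)+I(b,\tau)+I(c,u)
\end{equation}
has a unique small solution $y=y_\pm(\tau,x,y_0)\in W_\pm^l$, holomorphic in $(\tau,x,y_0)$ on a fixed ball in $W_\pm^{k+1}\times\C^l$. It satisfies
\begin{equation}\label{eq:residue}
	dy=a\,dx+b\,d\tau+c\,du-\rho\,dz/z
\end{equation}
for a constant $\rho\in\C^l$. In $W_-$ we always have $\rho=0$.

\smallskip\noindent{\em Step 2: The linear problem.}
Trivialise $E$ and $F$ along the unit circle by $\phi_+$, and evaluate $1$-forms on $\di$. The operator $L$ becomes
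\[
	L:(W^1)^n\to(W^0)^l,\qquad L(\xi,\eta)=\di\eta-B_1(w)\xi,
\]
where $B_1=-uB$. We claim that there is $\sigma>0$ such that the following hold, with uniform bounds.
\begin{enumerate}[\rm (A)]
\item $L$ has a bounded linear right inverse $G$.
\item Every $v\in\ker L$ splits, boundedly and linearly, as $v=v_+-v_-$ with $v_\pm\in\ker L$. Here $v_+$ contains only powers $z^j$ with $j\le-\sigma N$, and $v_-$, written in the frame of $\phi_-$, contains only positive powers.
\end{enumerate}
Fix $\sigma\in(0,1/2)$ such that $L_s:H^0(E(-0-\infty))\to H^0(F\otimes\Omega)$ is surjective for $|s|\le\sigma$. Sorting the exponents modulo $N$, we write $W^r$ as the $\ell^1$-sum of the spaces $w^s\mathcal W^r$, with $s\in N^{-1}\mathbb Z$ running through an interval of length one containing $0$. Here $\mathcal W^r$ is the space of Laurent series in $w$ with the norm $\sum(1+|t|)^r|g_t|$, and the norms agree up to a factor $2$. On the summand with index $s$, the operator $L$ acts as $L_s$. It suffices to treat each summand, uniformly in $s$.

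For (A), take $|s|\le1/2$. By regularity, the Laurent coefficients of $B_1$ span $\C^l$. Given $g$, we can therefore choose $\xi$ in a fixed finite dimensional space of Laurent polynomials so that $B_1\xi+g$ has no constant term. Put $\eta=(\di+s)^{-1}(B_1\xi+g)$, and note that $|t+s|\ge|t|/2$ for integers $t\ne0$.

For (B), take $-\sigma\le s<1-\sigma$, and let $L_sv=0$. Since $E$ is a sum of line bundles of positive degree, we can split $v=v_+-v_-$ boundedly, where $v_-$ extends holomorphically to $|w|<1$ and vanishes at $0$, and $v_+$ extends to $|w|>1$ and vanishes at $\infty$. The forms $L_sv_\pm$ agree on the circle and define an element $g\in H^0(F\otimes\Omega)$. Write $g=L_sv_0$, with $v_0\in H^0(E(-0-\infty))$ if $|s|\le\sigma$, and with $v_0\in H^0(E(-\infty))$ otherwise. This is possible by total freeness, with a uniform bound by compactness of $[-\sigma,\sigma]$ and $[\sigma,1-\sigma]$. The sections $w^s(v_\pm-v_0)$ have the required properties.

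Let $\xi_\pm(v)$ be the control component of $v_\pm$ in the frame of $\phi_\pm$. The maps $\xi_\pm:\ker L\to W_\pm^k$ are uniformly bounded, because the norms of $W_+$ and $W^1$ agree on negative powers. Since $v_\pm$ has no constant term, it is the solution of the linearisation of \eqref{eq:integral} at the origin with control $\xi_\pm(v)$.

\smallskip\noindent{\em Step 3: Matching.}
Let $\tau\in W_-\cap W_+$, $x\in W_+^k$ and $y_0\in\C^l$ have norms $O(\epsilon)$, and let $v\in\ker L$ be small. Consider
\[
	X_-=\bigl(\xi_-(v),\,y_-(\tau,\xi_-(v),0)\bigr),\qquad
	X_+=\bigl(x+\xi_+(v),\,y_+(\tau,x+\xi_+(v),y_0)\bigr).
\]
Let $T(w,\tau,\cdot)$ be the transition from $\phi_-$ to $\phi_+$. The mismatch
\[
	\delta=X_+-T(w,\tau,X_-)\in(W^1)^n
\]
is a uniformly bounded holomorphic function of $(\tau,x,y_0,v)$ which vanishes at the origin. By (B), its derivative there with respect to $v$ is the inclusion of $\ker L$. The implicit function theorem gives a solution $v=O(\epsilon)$, holomorphic in $(x,y_0)$, of the $\ker L$-valued equation
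\begin{equation}\label{eq:projected}
	\delta-GL\delta=0.
\end{equation}
Let $\rho_N(x,y_0)$ be the constant in \eqref{eq:residue} for the resulting $X_+$.

Suppose that $\rho_N(x,y_0)=0$. Then both $X_+$ and $T(w,\tau,X_-)$ are zeros of
\[
	\Escr:(W^1)^n\to(W^0)^l,\qquad \Escr(x,y)=\di y-a\,\di x-b\,\di\tau-c\,\di u .
\]
On the segment between them, $d\Escr$ differs from $L$ by $O(\epsilon)$. Hence $\|L\delta\|=O(\epsilon)\|\delta\|$, and \eqref{eq:projected} gives $\delta=0$ if $\epsilon$ is small. The sections $\phi_\pm(z^{\mp N},\tau,X_\pm)$ then agree on the unit circle. By Morera's theorem, they form a holomorphic horizontal section over $|z|<e^\kappa$.

\smallskip\noindent{\em Step 4: Removing the residue.}
Given $f$, fix $\kappa$ so small that $f$ is holomorphic near $A$ and $|f|_{2\kappa}<\epsilon$. Take for $\tau$ its first coordinate. Let $(x,y_0)\in\Ascr^1(A)^k\times\C^l$ vary in a small ball about the pair formed by the control of $f$ and the constant Laurent coefficient of its $y$-component. Step 3 applies to these data.

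By (B), the functions $\xi_+(v)$ and $u=z^{-N}$ tend to zero with their derivatives on $|z|\ge e^{\kappa/2}$, uniformly in the parameters. So on the circle $\Gamma=\{|z|=e^{\kappa/2}\}$, equation \eqref{eq:residue} differs by a uniformly vanishing error from
\begin{equation}\label{eq:limit}
	dy=a(0,\tau,x,y)\,dx+b(0,\tau,x,y)\,d\tau-\rho\,dz/z,\qquad \operatorname{mean}_\Gamma y=y_0 .
\end{equation}
Since $\int_\Gamma(|dx|+|d\tau|)=O(\epsilon)$, the integral form of \eqref{eq:limit} is a contraction on a small ball in $\Cscr^0(\Gamma)^l$ when $\epsilon$ is small, independently of $\kappa$. Thus \eqref{eq:limit} has a unique small solution $(y,\rho)$, and $(y_+|_\Gamma,\rho_N)$ converges to it uniformly in $(x,y_0)$.

If $(x,y_0)$ comes from some $h\in\Hscr(A)$ near $f$, then $\rho=0$ and $(x,y)=h$ on $\Gamma$. Moreover, $d\rho$ is surjective at $f$: solve the linearised equation on $A$ with any constant multiple of $dz/z$ on the right hand side, using Proposition \ref{prop:bordered}(c). Fix an $l$-dimensional space of parameters on which $d\rho$ is invertible. For $h$ in a neighbourhood $\Uscr$ of $f$ and large $N$, a unique small correction in this space makes $\rho_N$ vanish. It is holomorphic in $h$ and tends to zero uniformly.

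Step 3 now gives a horizontal section $\Theta_N(h)$ over $|z|<e^\kappa$. Its control is defined on all of $C$ and converges there in $\Cscr^1$ to that of $h$, and its values on $\Gamma$ converge to those of $h$. Solving \eqref{eq:chartR} along radii extends it to $\Delta$, with holomorphic dependence on $h$ and the asserted convergence on $C$.
\end{proof}

\section{Approximation and interpolation for horizontal curves}\label{sec:Runge}

We say that $(X,D)$ satisfies \emph{condition} (R) if
\begin{itemize}
\item $X$ is the complement of a possibly empty subvariety of codimension at least two in a connected projective manifold,
\item $D$ is a bracket generating algebraic distribution on $X$, and
\item $X$ contains a very free horizontal rational curve.
\end{itemize}
These are the main results of the paper.

\begin{theorem}\label{th:Runge}
Let $(X,D)$ satisfy condition {\rm (R)}, and let $K$ be a compact subset of a compact or open Riemann surface $M$. Every horizontal holomorphic map $f$ from a neighbourhood of $K$ to $X$ is a uniform limit on $K$ of horizontal holomorphic maps $M\to X$. These can be chosen to have the same jets as $f$, of any given order, at finitely many given points of $K$.
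\end{theorem}

\begin{theorem}\label{th:sections}
Let $M$ be a compact Riemann surface, $\pi:Y\to M$ a smooth surjective morphism from a quasiprojective manifold, and $\Dscr\subset TY$ an algebraic subbundle that $d\pi$ maps onto $TM$. Assume that all but finitely many fibres satisfy condition {\rm (R)}. Then $\pi$ has horizontal algebraic sections. They approximate every holomorphic horizontal section defined near a compact set $K\subset M$, uniformly on $K$ and with jet interpolation at finitely many points of $K$.
\end{theorem}

We first prove a version for arbitrary complex manifolds.

\begin{theorem}\label{th:analytic}
Let $(Y,\Dscr)$ be a system over a compact Riemann surface $M$. Let $Y_0\subset Y$ be an open set on which $D$ is bracket generating and which consists of marked points of very free horizontal curves in the fibres. Let $f:M\to Y$ be a continuous section, holomorphic and horizontal near a compact set $K$, with $f(M\setminus K^\circ)\subset Y_0$. Then $f$ is a uniform limit on $K$ of holomorphic horizontal sections over $M$, with jet interpolation on any finite set $P\subset K$.
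\end{theorem}

\begin{proof}
{\em Step 1: Preparations.}
Choose a nonconstant meromorphic function $g$ on $M$. Near each of its poles and critical points outside $K$, replace $f$ by a local horizontal section. Enlarging $K$, we may assume that these points and $P$ lie in $K^\circ$. Let $K'$ be a smoothly bounded compact neighbourhood of $K$ near which $f$ is holomorphic and horizontal. We may assume that $K'\ne M$ and, by Proposition \ref{prop:bordered}(b), that $f$ is regular near $K'$.

The set $Q=f(M\setminus K^\circ)\subset Y_0$ is compact. By Proposition \ref{prop:total}, there is $\delta>0$ such that Proposition \ref{prop:fill} applies to every regular horizontal loop over the boundary of a disc of diameter less than $\delta$, provided that the loop is $\delta$-close in $\Cscr^3$ to a constant in $Q$. Here distances are measured using fixed smooth embeddings in Euclidean spaces.

\smallskip\noindent{\em Step 2: A horizontal section over a grid.}
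Pull back by $g$ the square grid in $\C$ with small mesh $r$, and keep the closed squares that meet $M\setminus K'^\circ$. They miss $K$, and $g$ is a coordinate near each of them. Let $K_r\subset K'$ be the closure of the complement of their union. Let $S$ be the union of $K_r$, the edges of these squares, and the closed discs of radius $r/4$ about their vertices. This set is admissible; its arcs are the middle halves of the edges not contained in $K_r$.

On $K_r$ and on the discs meeting it, we keep $f$. At every other vertex $v$, take a horizontal germ through $f(v)$ with constant control in one of finitely many charts, and make it regular by a very small perturbation. All these sections are defined, with uniformly bounded derivatives, on discs of radius independent of $r$.

Parameterise an edge containing an arc linearly by $t\in[0,1]$, so that the drift term in \eqref{eq:ode} is $O(r)$. Suppose that $f$ maps the edge near a point of $Q$, and let $\gamma$ be a small loop at this point from Lemma \ref{lem:loop}. Join the controls of the sections at the two vertices by a fixed cut-off function on $(1/3,2/3)$, and add $x\circ\gamma-x(\gamma(0))$. The solution starting at the first vertex is close to $\gamma$. Since $\gamma$ is regular, the implicit function theorem gives a small correction of the control, supported in $(1/3,2/3)$, after which the solution has the right value at the second vertex. It is regular and agrees with the given sections on the outer thirds of the edge. By compactness of $Q$, finitely many loops $\gamma$ suffice for all small $r$.

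We obtain a regular horizontal section over $S$. On the part of $S$ in each square, rescaled to unit size, it is as $\Cscr^3$-close to a constant in $Q$ as we wish. By Proposition \ref{prop:bordered}(a), we may replace it by a regular holomorphic horizontal section near $S$ with the same property. We denote this section by $f$ again.

Fix a smoothly bounded convex domain in the unit square, obtained by rounding the corners within distance $1/8$ of the vertices. Its Riemann map $\psi$ is smooth up to the boundary. Each of our squares contains a copy of this domain, and the complement of the copies lies in $S$. Parameterise a disc in each copy by $\psi(\lambda z)$, with $\lambda<1$ close to $1$. Then $f$ is holomorphic on a neighbourhood of the complement of the discs $\{|z|<1\}$, and Proposition \ref{prop:fill} applies to each of them.

\smallskip\noindent{\em Step 3: Gluing.}
Take $\kappa$ small, and let $\Delta$, $A$, $C$ and $\Theta_N$ now refer to all these discs together. Let $S_1$ be the complement of the discs $\{|z|<e^{\kappa/2}\}$. Then $S_1\cap A=C$, and $f$ is regular on the bordered surface $S_0=S_1\cup A$. Choose a chart $\Psi$ of $\Hscr(C)$ at $f$. The holomorphic maps
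\[
	(f_1,h)\longmapsto\Psi(f_1|_C)-\Psi(\Theta_N(h)|_C),\qquad (f_1,h)\in\Hscr_P(S_1)\times\Uscr,
\]
converge uniformly near $(f,f)$ to $\Psi(f_1|_C)-\Psi(h|_C)$.

The differential of the limit at $(f,f)$ is surjective. Indeed, let $L_fv=0$ on $C$. Solving a Cousin problem, write $v=v_1-v_2$ with $v_1\in\Ascr^1(S_1)^n$ and $v_2\in\Ascr^1(A)^n$, where $v_1$ vanishes to the given order on $P$. The functions $L_fv_1$ and $L_fv_2$ agree on $C$. By Proposition \ref{prop:bordered}(c), they are the restrictions of $L_fv_0$ for some $v_0\in\Ascr^1(S_0)^n$ vanishing to the same order on $P$. The tangent vector $(v_1-v_0,v_2-v_0)$ is mapped to $v$.

By the Cauchy estimates and the surjective mapping theorem in Banach spaces, the maps above have zeros $(f_1,h)$ for large $N$, tending to $(f,f)$. The sections $f_1$ on $S_1$ and $\Theta_N(h)$ on $\Delta$ then form the required section over $M$.
\end{proof}

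\begin{proof}[Proof of Theorem \ref{th:sections}]
We may assume that $\varnothing\ne K\ne M$. We use the following standard facts (see \cite[II.3 and IV.3]{Kollar} and \cite[Chapter 4]{Debarre}). A projective manifold containing a rational curve with ample $E$ is simply connected and has such a curve through every point. A general deformation of the curve fixing that point avoids any given subvariety of codimension at least two not containing the point, and is transverse to any given hypersurface which is smooth at the point. In particular, the fibres satisfying (R) are simply connected.

By Lemma \ref{lem:open}, the points of $Y$ that are not marked points of very free curves form a proper subvariety $Z$. Let $Z'\subset Z$ be the set where $Z$ is not a smooth hypersurface transverse to $D$. If $D$ were tangent to a hypersurface dominating $M$, then so would be its brackets, and hence the fibres, which is absurd. So there is a finite set $\Sigma\subset M$ off which the fibres satisfy (R) and meet $Z'$ in codimension at least two. Enlarging $\Sigma$, we may also assume that $\pi$ is a topological fibre bundle over $M\setminus\Sigma$ \cite[Corollaire 5.1]{Verdier}. Put $Y_0=Y\setminus(Z\cup\pi^{-1}(\Sigma))$.

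Since $\pi$ is surjective, there are local horizontal sections at all points of $\Sigma$. We may thus assume that $K$ is smoothly bounded and contains $\Sigma$ and the interpolation points in its interior. By Proposition \ref{prop:bordered}, we can make the given section $f$ regular and then arrange that $f^{-1}(Z)$ is discrete. Moving $bK$ slightly outward, we get $f(bK)\subset Y_0$. As the fibres over $M\setminus\Sigma$ are simply connected, $f$ extends to a smooth section over $M$. Outside $K$, we may take it to avoid $Z'$ and to be transverse to $Z$.

Suppose that $f$ meets $Z$ with negative sign at a point $z_1\notin K$. Take a rational curve through $f(z_1)$ in the fibre, not necessarily horizontal, which avoids $Z'$ and is transverse to $Z$. Near this curve, trivialise $\pi$ smoothly so that $Z$ is a product. Remove from the curve a small disc about $f(z_1)$. The boundary of the remaining disc is a small loop winding $-1$ times around $Z$, as is the image under $f$ of a small circle about $z_1$. We can therefore redefine $f$ inside this circle, using the remaining disc. This replaces the negative intersection by finitely many positive ones.

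At a positive intersection, choose a local horizontal section through the same point and transverse to $Z$. It winds around $Z$ in the same way as $f$, so the two can be joined over a small annulus without meeting $Z$. After adding small discs about these points to $K$, we apply Theorem \ref{th:analytic}. The resulting holomorphic sections are algebraic because $M$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Runge}]
For compact $M$, apply Theorem \ref{th:sections} to $M\times X$. If $M$ is open, exhaust it by smoothly bounded compact domains containing $K$. A neighbourhood of each embeds in a compact Riemann surface, so the compact case lets us pass from $K$ to the first domain and from each domain to the next. With sufficiently close approximations, the maps converge.
\end{proof}

\begin{corollary}\label{cor:complete}
Let $(X,D)$ satisfy condition {\rm (R)}, with $\dim X\ge3$, and fix a Riemannian metric on $X$. If $M$ is open, then the map $f$ in Theorem \ref{th:Runge} is a uniform limit on $K$ of complete injective horizontal immersions $M\to X$ with dense image.
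\end{corollary}

\begin{proof}
By Proposition \ref{prop:bordered}, a horizontal curve on a compact bordered surface can be made regular, and then its derivative at any point, or its values at any two points, can be varied freely. Since $k\ge2$ and $n\ge3$, Sard's theorem in a finite dimensional family gives a nearby immersion, and then a nearby embedding.

Fix two distinct points of $X$. When passing from one domain $M_j$ of the exhaustion to the next, add to $M_j$ two disjoint parallel copies of $bM_j$ and a point, all in $M_{j+1}^\circ\setminus M_j$. Prescribe the two fixed points as constant values on the two copies, and the $j$-th term of a dense sequence at the extra point. Approximate, and perturb to an embedding of $M_{j+1}$. If the approximations are close enough, the limit is an injective immersion with dense image. A divergent path crosses infinitely many pairs of copies, so it has infinite length.
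\end{proof}

The conclusion of Theorem \ref{th:Runge} implies that any two points of $X$ lie on a horizontal rational curve. For $D=TX$, this is equivalent to the existence of a very free curve.

\begin{problem}\label{prob}
Is the existence of a very free horizontal curve necessary for the conclusion of Theorem \ref{th:Runge} in general? If $M$ is compact, $K\ne M$ and $\dim X\ge3$, can the approximants be chosen to be embeddings?
\end{problem}

\section{Pfaffian equations on projective spaces}\label{sec:Pfaff}

A $1$-form on $\CP^n$ with values in $\Oscr(d)$ is an expression $\omega=\sum a_jdx_j$, where the $a_j$ are homogeneous polynomials of degree $d-1$ and $\sum a_jx_j=0$. It defines the distribution $\ker\omega$ on $X_\omega=\{\omega\ne0\}$. The determinant of this distribution is $\Oscr(n+1-d)$, which is ample exactly when $d\le n$.

\begin{theorem}\label{th:Pfaff}
Let $n\ge3$ and $2\le d\le n$. For $\omega$ in a nonempty Zariski open cone $U_{n,d}$, the pair $(X_\omega,\ker\omega)$ satisfies condition {\rm (R)}. For $d>n$, no $\omega$ has a very free horizontal curve.
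\end{theorem}

\begin{proof}
For a curve of degree $e$ with ample $E$, the source and target of \eqref{eq:vf} have dimensions $e(n+1)-n$ and $ed-1$. This gives the last statement.

Let $d\le n$. A general $\omega$ has finitely many zeros, since $T^*\CP^n(d)$ is globally generated. If it has a very free curve $R$, then it is bracket generating on $X_\omega$. Indeed, $\omega\wedge d\omega\not\equiv0$ because $R$ is regular. Through a point where the brackets do not span, there passes a local integral hypersurface by Nagano's theorem \cite{Nagano}. It lies in $\{\omega\wedge d\omega=0\}$, so it is part of an invariant algebraic hypersurface. Every nonconstant compact horizontal curve meets this hypersurface, and therefore lies in it. This contradicts Lemma \ref{lem:open}.

By Lemma \ref{lem:open}, applied to the family of all $\omega$, it remains to find one form with a very free curve. A very free curve in a linear subspace remains very free in $\CP^n$. So it suffices to treat the contact structure of $\CP^3$, which is covered by Proposition \ref{prop:flag} below, and the case $n=d\ge3$.

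Let $R(w)=[1:w:\dots:w^n]$. A section of $E$ is represented by polynomials $(v_0,\dots,v_n)$ of degree at most $n$. The expressions
\[
	\nu_i=v_{i+1}-2wv_i+w^2v_{i-1},\qquad 1\le i\le n-1,
\]
identify the normal bundle with $\Oscr(n+2)^{n-1}$. As $v$ runs through $H^0(E(-0-\infty))$, the $\nu_i$ are arbitrary linear combinations of $w,\dots,w^{n+1}$. The quadrics $q_i=x_{i-1}x_{i+1}-x_i^2$ vanish on $R$, and $dq_i(v)=w^{i-1}\nu_i$.

For a quadric $q$ and a homogeneous polynomial $g$ of degree $n-2$, let
\[
	\{q,g\}=2q\,dg-(n-2)g\,dq,
\]
a $1$-form with values in $\Oscr(n)$. For $2\le i\le n-2$, choose a $1$-form $\beta_i$ with values in $\Oscr(n-2)$ such that $R^*\beta_i=w^{n(i-1)-1}dw$; a suitable multiple of a monomial times $x_adx_b-x_bdx_a$ will do. Put
\[
	\omega=\{q_1,x_0^{n-2}\}+\sum_{i=2}^{n-2}q_i\beta_i+\{q_{n-1},x_n^{n-2}\}.
\]
Then $R^*\omega=0$. The linearisation of this equation sends the variation with $\nu_i=w^{j+1}$, $0\le j\le n$, and all other $\nu$'s zero, to
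\[
	c_{ij}\,w^{(n+1)(i-1)+j}\,dw .
\]
Here $c_{1j}=-(n-2)(j+1)$, $c_{n-1,j}=(n-2)(n+1-j)$, and $c_{ij}=1$ otherwise. The exponents run through $0,\dots,n^2-2$, so the linearisation maps onto $H^0(\Oscr(n^2)\otimes\Omega)$.

Finally, the forms $\{q,g\}$ with $q\circ R=0$ generate the twisted conormal bundle of $R$, which has rank at least two. Adding a small general combination of them to $\omega$, we arrange that $\omega$ has no zeros on $R$. Then $R$ is very free.
\end{proof}

Tsen's theorem says that an equation of degree $d\le n$ on $\CP^n$ over the function field of a curve has a solution. Theorems \ref{th:sections} and \ref{th:Pfaff} give the following analogue for differential equations
\[
	\sum_{j=0}^na_j(z,x)\,\frac{dx_j}{dz}+b(z,x)=0,
\]
where $\sum a_jx_j=0$, and $a_j$ and $b$ are homogeneous in $x$ of degrees $d-1$ and $d$.

\begin{corollary}\label{cor:Tsen}
Let $n\ge3$ and $2\le d\le n$. Let $\Lambda$ be a line bundle on a compact Riemann surface $M$, and let $\omega$ be a holomorphic $1$-form on $M\times\CP^n$ with values in $\Lambda\boxtimes\Oscr(d)$. Assume that its restriction to each fibre $\{z\}\times\CP^n$ is not identically zero, and that one of these restrictions lies in $U_{n,d}$. Then the equation $\omega=0$ has solutions $M\to\CP^n$. They approximate and interpolate all local solutions that avoid the zeros of the restrictions.
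\end{corollary}

\section{Flag manifolds and superminimal surfaces}\label{sec:flag}

\begin{proposition}\label{prop:flag}
Let $G$ be a connected complex semisimple group and $P$ a proper parabolic subgroup. Every $G$-invariant bracket generating distribution on $G/P$ satisfies condition {\rm (R)}.
\end{proposition}

\begin{proof}
First let $P=B$ be a Borel subgroup, and let $D$ be spanned by the negative simple root spaces. Let $R$ be the orbit of the base point under a principal $\mathfrak{sl}_2$ whose negative nilpotent element $e_-$ is a sum of negative simple root vectors. The height of roots defines a filtration $R^*D=E_1\subset E_2\subset\cdots$ of $E$, and $E_i/E_{i-1}$ is a sum of copies of $\Oscr(2i)$. So $E$ is ample.

The operator $L$ is induced by the Lie bracket with a section of $D$ extending $R'$. It maps $E_i$ to $(E_{i+1}/E_1)\otimes\Omega$. The induced map $E_i/E_{i-1}\to(E_{i+1}/E_i)\otimes\Omega$ is the constant matrix $\operatorname{ad}e_-:\ggot_{-i}\to\ggot_{-i-1}$, which is surjective for $i\ge1$. Since $H^1(E_{i-1})=0$, descending induction shows that $L:H^0(E)\to H^0(F\otimes\Omega)$ is surjective. The vector fields from $\ggot$ lie in $\ker L$. They take arbitrary pairs of values at $R(0)$ and $R(\infty)$, whose stabilisers are opposite Borel subgroups. Subtracting such a field, we see that \eqref{eq:vf} is surjective.

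Now let $D'$ be an invariant bracket generating distribution on $G/P$, given by a $P$-submodule of $\ggot$. If this submodule missed a negative simple root space, it would lie in the corresponding maximal parabolic subalgebra. Hence the projection $G/B\to G/P$ maps $D$ into $D'$. The bundles $E'$ and $F'$ of the projected curve are quotients of $E$ and $F$. The kernel of $F\to F'$ is filtered by bundles $\Oscr(2i)$ with $i\ge2$, so $H^0(F\otimes\Omega)\to H^0(F'\otimes\Omega)$ is surjective. Thus the projected curve is very free.
\end{proof}

Let $N$ be a simply connected inner symmetric space of compact type. Its canonical twistor fibrations $G/P\to N$ carry an invariant bracket generating distribution, called the superhorizontal distribution, on which the differential of the projection is injective. Holomorphic curves tangent to it project to weakly conformal harmonic maps, that is, to branched minimal surfaces (see \cite{BR}). Fix such a fibration and call these maps \emph{superminimal}. For $N=\S^{2n}$ and $G/P=SO(2n+1)/U(n)$, they are the isotropic surfaces of E.\ Calabi \cite{Calabi}. For $n=2$, the fibration is $\CP^3\to\S^4$. Theorem \ref{th:Runge} and Corollary \ref{cor:complete} give the following.

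\begin{corollary}\label{cor:minimal}
Let $K$ be a compact subset of a Riemann surface $M$. Every superminimal map from a neighbourhood of $K$ to $N$ is a uniform limit on $K$ of superminimal maps $M\to N$, with jet interpolation at finitely many points. If $M$ is open and $\dim G/P\ge3$, it is also a uniform limit on $K$ of complete superminimal immersions with dense image.
\end{corollary}

\end{document}
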